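\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of generalised Bianchi permutability]
{A short proof of generalised Bianchi permutability for isothermic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

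\begin{abstract}
Bianchi permutability produces two--step Darboux transforms of an
isothermic surface algebraically, provided that the two spectral
parameters differ. Cho, Leschke and Ogata proved that the remaining
two--step transforms are obtained by differentiating with respect to
the spectral parameter. We give a short, self--contained proof of their
theorem. Bianchi's formula is a matrix of degree one in the spectral
parameter, and this matrix intertwines the associated families of the
surface and of its Darboux transform for every value of the parameter.
One differentiation, and a comparison of values at one point, then give
all two--step transforms.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces with conformal curvature line coordinates, now called
isothermic, go back to Bour \cite{bour}. Darboux \cite{darboux} found a
transformation of these surfaces which depends on a real spectral
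parameter and requires the solution of a linear system. Bianchi
\cite{bianchi} then proved that a second step needs no new integration:
if $f_1$ and $f_2$ are Darboux transforms of $f$ with different
parameters, an algebraic formula gives a common Darboux transform
$f_{12}$ of the two. Since the work of Cie\'sli\'nski, Goldstein and Sym
\cite{cgs}, these results have been understood as part of an integrable
system, in which Darboux transforms are the parallel lines of a family
$d_\lambda$ of flat connections, see \cite{hp,udo,bdpp,notes}.

For equal parameters, Bianchi's formula only returns the surface $f$.
Cho, Leschke and Ogata \cite{clo} showed that all the missing transforms
of $f_1$ are given by a formula of Sym type \cite{sym}, that is, by
differentiating $d_\lambda$--parallel sections with respect to
$\lambda$. They called this result \emph{generalised Bianchi
permutability}. Non--real parameters have since been studied by Leschke
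\cite{leschke}, and iterated transforms of minimal surfaces with
distinct parameters by Takeshita and Yasumoto \cite{ty}. We are not
aware of a proof of the theorem other than the original one.

That proof starts from the classical facts that $f_1$ is isothermic and
that $f$ is in turn a Darboux transform of $f_1$. It relates the two
families of connections by a simple factor dressing, which has a pole at
the parameter $\varrho$ of $f_1$, and identifies the new family by a
limit $\lambda\to\infty$. One parallel section at the pole is taken from
Bianchi permutability. A second is found by L'H\^opital's rule and is
shown to be parallel by a separate computation. Finally, linear
combinations of the two are realised by superposing two families of
parallel sections.

The purpose of this paper is to replace these steps by one identity.
Let $\pi_1$ be the projection onto the line of $f_1$ along the line of
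$f$, and let $d^1_\lambda$ be the family of $f_1$. Then Bianchi's
formula is the matrix $B_\lambda=\id-\frac\lambda\varrho\pi_1$, and
\[
 d^1_\lambda\circ B_\lambda=B_\lambda\circ d_\lambda
 \qquad\text{for all }\lambda\in\R,\text{ including }\lambda=\varrho .
\]
Hence Bianchi--type sections are parallel. A Sym--type section is the
$\lambda$--derivative of a family of Bianchi--type sections at a zero of
that family, so it is parallel too. These sections take every value at a
base point, so there are no others. The argument needs no limits and no
earlier result on Darboux transforms: its only input is the elementary
theory of linear differential equations.

The ingredients have a history. Up to a scalar factor, $B_\lambda$ is
the simple factor of \cite[Theorem 3.1]{clo}, see also
\cite{tu,bdpp}, and for $\lambda\neq\varrho$ the identity above is the
known gauge relation between the two families. Burstall \cite{notes}
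derives classical permutability from that relation. Intertwining
matrices of degree one in $\lambda$ are the Darboux matrices of soliton
theory \cite{ms}. Expanding the image of an eigenfunction at a zero, in
order to repeat a spectral parameter, is also a known device: it is used
by Guo, Ling and Liu \cite{gll} for the nonlinear Schr\"odinger
equation, and it underlies the limit in \cite{clo}. What we contribute
is the reduction of the whole theorem, completeness included, to the
polynomial form of the identity.

Section \ref{sec:background} fixes the notation. The proof consists of
Lemma \ref{lem:main}, Proposition \ref{prop:parallel} and Theorem
\ref{thm:main} in Section \ref{sec:main}, which ends with the extension
to any number of steps. Section \ref{sec:cylinder} illustrates the
result on the round cylinder and is not needed for the proof.

\section{Background}\label{sec:background}

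We use the quaternionic model and the conventions of \cite{clo}; a
general reference is \cite{udo}. Throughout, $M$ is a connected Riemann
surface, $\tilde M$ is its universal cover, and $p_0\in\tilde M$ is a
base point. All sections are sections of the trivial bundle
$V=\tilde M\times\H^2$, on which scalars act from the right. We write
$\R_*$ and $\H_*$ for the non--zero reals and quaternions.

\subsection{Isothermic surfaces}

A map $f:M\to S^4=\HP^1$ is viewed as the line subbundle $L\subset V$
whose fibres are the values of $f$.

\begin{definition}
A conformal immersion $f:M\to S^4$ is \emph{isothermic} if it has a
\emph{retraction form}: a closed $1$--form $\eta\not\equiv0$ with values
in $\End(\H^2)$ such that
\[
 \im\eta\subset L\subset\ker\eta .
\]
The connections $d_\lambda=d+\lambda\eta$, $\lambda\in\R$, form the
\emph{associated family} of $f$.
\end{definition}

Since $d\eta=0$ and $\eta\wedge\eta=0$, every $d_\lambda$ is flat. Thus
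there is a \emph{fundamental solution}
$\Phi^\lambda:\tilde M\to\Gl(2,\H)$, smooth in $(p,\lambda)$, with
\[
 d\Phi^\lambda+\lambda\eta\,\Phi^\lambda=0,\qquad \Phi^\lambda(p_0)=\id .
\]
The $d_\lambda$--parallel sections are the sections $\Phi^\lambda v$
with $v\in\H^2$. We shall also use that two parallel sections of a
connection coincide if they agree at $p_0$.

\subsection{Darboux transforms}

\begin{definition}
Let $\varrho\in\R_*$ and let $\varphi_1\neq0$ be a $d_\varrho$--parallel
section. The map $f_1:\tilde M\to S^4$ given by $L_1=\varphi_1\H$ is a
\emph{Darboux transform} of $f$ with parameter $\varrho$ if
$V=L\oplus L_1$, and a \emph{singular} Darboux transform otherwise.
\end{definition}

For a non--singular transform, let $\pi$ and $\pi_1$ be the projections
of $V=L\oplus L_1$ onto $L$ and $L_1$. As in \cite{clo}, the associated
family of $f_1$ is
\begin{equation}\label{eq:eta1}
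 d^1_\lambda=d+\lambda\eta_1,\qquad
 \eta_1=-\tfrac1\varrho\,\pi_1\circ d\circ\pi .
\end{equation}
This is the only $1$--form with $\im\eta_1\subset L_1\subset\ker\eta_1$
for which $L$ is $d^1_\varrho$--stable. It is non--trivial because $f$
is immersed, and we prove below that it is closed. The Darboux
transforms of $f_1$, or \emph{two--step Darboux transforms} of $f$, are
the lines spanned by $d^1_\mu$--parallel sections, $\mu\in\R_*$. It is
classical that $f_1$ is conformal, and immersed where $\eta\ne0$, but we
shall not use this.

\section{Generalised Bianchi permutability}\label{sec:main}

Fix an isothermic surface $f$ and a non--singular Darboux transform
$f_1$, given by a $d_\varrho$--parallel section $\varphi_1$. A dot
denotes the derivative with respect to $\lambda$ at $\lambda=\varrho$.

\subsection{A simple factor without a pole}

For $\lambda\in\R$ put
\[
 B_\lambda=\id-\tfrac\lambda\varrho\,\pi_1
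          =\pi+\bigl(1-\tfrac\lambda\varrho\bigr)\pi_1 .
\]
This matrix is invertible for $\lambda\neq\varrho$, and $B_\varrho=\pi$.
In the next lemma, $d\pi_1$ and $dB_\lambda$ are derivatives of
matrix--valued functions.

\begin{lemma}\label{lem:main}
We have $\eta_1=\eta+\frac1\varrho\,d\pi_1$, so that $\eta_1$ is closed.
Moreover,
\begin{equation}\label{eq:main}
 d^1_\lambda\circ B_\lambda=B_\lambda\circ d_\lambda
 \qquad\text{for all }\lambda\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Note that $d\varphi_1=-\varrho\eta\varphi_1$ takes values in
$L=\ker\pi_1$. Differentiating $\pi_1\varphi_1=\varphi_1$, and
$\pi_1\psi=0$ for $\psi\in\Gamma(L)$, therefore gives
\[
 (d\pi_1)\varphi_1=-\varrho\eta\varphi_1,\qquad
 (d\pi_1)\psi=-\pi_1d\psi .
\]
As $\eta\psi=0$, the form $\eta+\frac1\varrho d\pi_1$ agrees with
$\eta_1$ on both $L_1$ and $L$. Next, $\eta_1\pi_1=0$ and $\pi_1\eta=0$
show that $\eta_1B_\lambda=\eta_1$ and $B_\lambda\eta=\eta$. Hence
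\[
 d^1_\lambda\circ B_\lambda-B_\lambda\circ d_\lambda
 =dB_\lambda+\lambda\eta_1-\lambda\eta
 =\lambda\bigl(\eta_1-\eta-\tfrac1\varrho\,d\pi_1\bigr)=0 .\qedhere
\]
\end{proof}

\subsection{Bianchi--type and Sym--type parallel sections}

Let $\varphi_2$ be a $d_\mu$--parallel section. Bianchi's formula, in
the form used in \cite{clo}, is $\varphi_{12}=\varphi_2-\varphi_1\chi$,
where the quaternionic function $\chi$ solves
$d\varphi_2=d\varphi_1\chi$. Writing $\pi_1\varphi_2=\varphi_1a$, we have
\[
 d\varphi_2=-\mu\eta\varphi_2=-\mu\eta\varphi_1a
 =d\varphi_1\,\tfrac\mu\varrho a .
\]
Thus $\chi=\frac\mu\varrho a$ is a smooth solution, unique wherever
$\eta\neq0$, and Bianchi's formula reads $\varphi_{12}=B_\mu\varphi_2$.
The two kinds of section considered in \cite{clo} are therefore the
following.

\begin{definition}
A \emph{Bianchi--type section} with parameter $\mu$ is a section
\[
 \varphi_{12}=B_\mu\varphi_2,\qquad\text{where } d_\mu\varphi_2=0 .
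\]
An \emph{extension} of $\varphi_1$ is a smooth family
$\varphi_1^\lambda$ of $d_\lambda$--parallel sections, defined for
$\lambda$ near $\varrho$, with $\varphi_1^\varrho=\varphi_1$. Its
\emph{Sym--type section} is
\[
 \varphi_{11}=\varphi_1-\varrho\,\pi\dot\varphi_1 .
\]
The lines spanned by non--zero sections of these kinds are the
\emph{Bianchi--type} and \emph{Sym--type transforms} $f_{12}$ and
$f_{11}$.
\end{definition}

\begin{prop}\label{prop:parallel}
Bianchi--type sections with parameter $\mu$ are $d^1_\mu$--parallel, and
Sym--type sections are $d^1_\varrho$--parallel.
\end{prop}

\begin{proof}
The first claim is \eqref{eq:main}. For the second, the sections
$b^\lambda=B_\lambda\varphi_1^\lambda$ satisfy $d^1_\lambda b^\lambda=0$
and $b^\varrho=\pi\varphi_1=0$. Differentiating at $\lambda=\varrho$
gives
\[
 0=d^1_\varrho\dot b+\eta_1b^\varrho=d^1_\varrho\dot b ,
\]
and
$-\varrho\,\dot b=\pi_1\varphi_1-\varrho\,\pi\dot\varphi_1=\varphi_{11}$.
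\end{proof}

\subsection{All two--step Darboux transforms}

We can now prove the theorem of Cho, Leschke and Ogata. Together with
Proposition \ref{prop:parallel}, the statement below contains
\cite[Theorems 3.3, 3.5 and 3.6]{clo}.

\begin{theorem}[generalised Bianchi permutability]\label{thm:main}
Let $f:M\to S^4$ be isothermic, and let $f_1$ be the Darboux transform
given by a $d_\varrho$--parallel section $\varphi_1$. Let
$\hat\varphi$ be a $d^1_\mu$--parallel section, $\mu\in\R_*$, and write
\[
 \hat\varphi(p_0)=\varphi_1(p_0)\,m+w,\qquad m\in\H,\quad w\in L(p_0).
\]
\begin{enumerate}
\item If $\mu\neq\varrho$ or $m=0$, then $\hat\varphi$ is a
Bianchi--type section.
\item If $\mu=\varrho$ and $m\neq0$, then $\hat\varphi m^{-1}$ is the
Sym--type section of the extension
\[
 \varphi_1^\lambda=\Phi^\lambda\Bigl(\varphi_1(p_0)
 +\bigl(1-\tfrac\lambda\varrho\bigr)\,wm^{-1}\Bigr).
\]
\end{enumerate}
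Thus the Darboux transforms of $f_1$, singular ones included, are
exactly the Bianchi--type and the Sym--type transforms. Each is obtained
from parallel sections of the associated family of $f$ by algebraic
operations and at most one differentiation with respect to $\lambda$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:parallel}, it suffices to compare values at
$p_0$.

In case (1), $\hat\varphi(p_0)=B_\mu(p_0)v$ for some $v\in\H^2$, because
$B_\mu$ is invertible for $\mu\neq\varrho$ and is the identity on $L$.
Hence $\hat\varphi=B_\mu\Phi^\mu v$.

In case (2), $\varphi_1^\varrho=\varphi_1$, and $\Phi^\lambda(p_0)=\id$
gives $\dot\varphi_1(p_0)=-\frac1\varrho wm^{-1}\in L(p_0)$. Hence
$\varphi_{11}(p_0)=\varphi_1(p_0)+wm^{-1}=\hat\varphi(p_0)m^{-1}$.
\end{proof}

\begin{rem}
For $\mu=\varrho$, a Bianchi--type section $\pi\varphi_2$ lies in $L$
and gives back $f$. A Sym--type transform never meets $f$, since
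$\pi_1\varphi_{11}=\varphi_1$.
\end{rem}

\begin{rem}
For $\mu\neq\varrho$, we recover classical permutability. Let
$f_2=\varphi_2\H$, which in the theorem may be a singular transform of
$f$. Since $\pi\varphi_{12}=\pi\varphi_2$, the surface $f_{12}$ is a
non--singular transform of $f_1$ exactly when $f_2$ never meets $f_1$.
If $f_2$ is non--singular, then $a$ has no zeros, and exchanging the
roles of $f_1$ and $f_2$ replaces $a$ by $a^{-1}$ and $\chi$ by
$\chi^{-1}$. So
$\varphi_{21}=\varphi_1-\varphi_2\chi^{-1}=-\varphi_{12}\chi^{-1}$, that
is, $f_{21}=f_{12}$.
\end{rem}

\subsection{Darboux transforms of higher order}

It is remarked in \cite{clo} that transforms of any order need no
further integration. This also follows from \eqref{eq:main}, through a
polynomial version of the dressing formula for frames in \cite{tu}.

\begin{cor}
Every $n$--step Darboux transform of $f$ with non--singular intermediate
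steps is algebraic in $f$ and in the $\lambda$--derivatives of
$\Phi^\lambda$ of order at most $n-1$, evaluated at the parameters of
the steps.
\end{cor}

\begin{proof}
By Lemma \ref{lem:main}, the family $d^1_\lambda$ is flat, so it has a
smooth fundamental solution $\Phi_1^\lambda$. We have
\[
 \bigl(1-\tfrac\lambda\varrho\bigr)\Phi_1^\lambda
 =B_\lambda\,\Phi^\lambda\,\bigl(\id-\tfrac\lambda\varrho\,\pi(p_0)\bigr),
\]
since both sides have $d^1_\lambda$--parallel columns and agree at
$p_0$. By the Leibniz rule, the $k$--th $\lambda$--derivative of
$\Phi_1^\lambda$ at any parameter, $\varrho$ included, is therefore
algebraic in $\pi_1$ and in the derivatives of $\Phi^\lambda$ of order
at most $k+1$ at that parameter. We used only that $\eta$ is closed with
$\im\eta\subset L\subset\ker\eta$. The pair $(L_1,\eta_1)$ has the same
properties, so the claim follows by induction.
\end{proof}

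\section{Sym--type Darboux transforms of the round cylinder}
\label{sec:cylinder}

We first write the Sym--type transform in affine coordinates. For
$f:M\to\H$, put $e=(1,0)^T$ and $\psi=(f,1)^T$, so that $L=\psi\H$ and
$\eta e=\psi\omega$ for an $\H$--valued $1$--form $\omega$. A line
complementary to $L$ has the form $(e+\psi U)\H$ and represents the
point $f+U^{-1}$. Such a line bundle is $d_\lambda$--stable exactly when
$U$ solves the Riccati equation (compare \cite{hp})
\begin{equation}\label{eq:riccati}
 dU=U\,df\,U-\lambda\omega .
\end{equation}
If $\varphi_1^\lambda=(e+\psi U^\lambda)\alpha^\lambda$ is an extension
of $\varphi_1$, then $\pi\dot\varphi_1=\psi\,\dot U\alpha^\varrho$,
because the term containing $\dot\alpha$ lies in $L_1$. Therefore
\begin{equation}\label{eq:affine}
 f_1=f+(U^\varrho)^{-1},\qquad
 f_{11}=f+\bigl(U^\varrho-\varrho\,\dot U\bigr)^{-1}.
\end{equation}

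\begin{example}
For the cylinder $f=\frac12(ix+je^{-iy})$ take
$\omega=f_x^{-1}dx-f_y^{-1}dy$. For $\lambda>0$ and
$t=\sqrt{1+4\lambda}$, substitution shows that
\[
 U^\lambda=\frac{2t\sqrt\lambda\,\sinh(2\sqrt\lambda\,x)\,i
 -4\lambda\,je^{-iy}}{1+t\cosh(2\sqrt\lambda\,x)}
\]
solves \eqref{eq:riccati}. Both $U^\varrho$ and $\dot U$ are
combinations of $i$ and $je^{-iy}$ whose coefficients are real functions
of $x$. By \eqref{eq:affine}, $f_1$ and $f_{11}$ are thus surfaces of
revolution in $\R^3\cup\{\infty\}$ for every $\varrho>0$. For
$\varrho=\frac34$ this is the first Sym--type example of
\cite[Section 4.3]{clo}. For instance, along $x=0$ we have
$U^\lambda=(1-t)je^{-iy}$, so that $f_1=f+je^{-iy}$ and
$f_{11}=f+4je^{-iy}$, in agreement with the formulae given there.
\end{example}

\end{document}
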